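\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact Bloch--Zener sum rules for double-Weyl semimetals in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fraction $P$ of atoms excited during a Bloch oscillation is a standard tool for locating band nodes. We show that it also gives their monopole charges and the Chern numbers of the bands, through identities with no weak-drive, slow-sweep or low-energy approximation. The setting is a two-band lattice whose hopping along the force connects adjacent planes, driven by a force pulse of a prescribed shape and variable length $\tau$. For a class of models that contains the whole phase diagram of the double-Weyl lattice of Mai, Zhang, Li and Zhu, we prove that (i) the Chern number is an integral of $P$ over transverse momentum and pulse length, with an explicit weight; (ii) for one pulse longer than an explicit threshold, the weighted area of the region $P>p$ equals the enclosed monopole charge times $\ln(1/p)$; (iii) the transfer fractions fix the charge and its sign even when the hopping amplitudes are unknown. On one slice of the double-Weyl lattice the weight is constant and $\iint P^m\,\dd k_y\,\dd\tau=3/(2m)$ for every $m>0$. The area law also extends to models without any symmetry.
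\end{abstract}

\maketitle

\section{Introduction}

A Weyl point is a monopole of Berry curvature, and its charge controls the Fermi arcs and the anomalous response of a semimetal \cite{Armitage}. Crystal symmetry can stabilize double-Weyl points of charge two \cite{Fang}, and twofold nodes of charge up to four \cite{Four}. Mai, Zhang, Li and Zhu \cite{Mai} proposed a tunable double-Weyl semimetal in a cubic optical lattice. They found five phases when its fourfold symmetry is allowed to break, and they gave separate detection schemes for the positions of the nodes and for the Chern numbers.

Cold atoms, with which a Weyl band has since been realized \cite{Wang}, offer a particularly simple probe of nodes. One drives a Bloch oscillation and counts the atoms transferred to the upper band \cite{Tarruell,Lim,He}. Reference~\cite{Mai} uses this probe for the node positions only, and remarks that it cannot separate Weyl points from accidental touchings. Charges and Chern numbers can be obtained from state tomography \cite{Flaschner}, transverse drifts \cite{WangLiu}, or the zeros of overlaps and spectral weights \cite{Zeros}. The closest results to ours are the quantized circular dichroism and photogalvanic effect \cite{Tran,deJuan}, in which the invariant is an integrated rate. These hold at lowest order in the drive. For strong transitions, geometry is known to modify the tunneling exponent \cite{Berry} and to cause perfect tunneling \cite{Takayoshi}. Those formulas are asymptotic, as are the standard ones for quadratic crossings \cite{Lim}. This leaves the question of whether Bloch--Zener populations obey any \emph{exact} quantization law on a lattice.

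We answer this question affirmatively. With a suitably shaped pulse, the Chern number of every gapped slice of the double-Weyl lattice satisfies
\begin{equation}\label{main}
C_{k_z}=-\int_{-\pi}^{\pi}\dd k_y\int_0^\infty\dd\tau\,\bigl[W_0(k_y)+\tau W_1(k_y)\bigr]P(k_y,\tau),
\end{equation}
where $W_0$ and $W_1$ are elementary functions. The integral runs from sudden to adiabatic pulses, through values of $P$ as large as one. We also find the entire weighted distribution of $P$, and a version for a single pulse that gives the monopole charges.

Two established tools enter. One is the reparametrization of time in a two-level problem \cite{Delos}, which here turns the lattice dynamics into a linear system associated with the second Painlev\'e equation \cite{FN80,JMU}. Landau--Zener methods for such systems have recently been developed by Sinitsyn \cite{Sinitsyn}. The other is the theorem of Flaschka and Newell \cite{FN82}, generalized in Refs.~\cite{Boalch,BT}, that the map from such a system to its Stokes multipliers is canonical. Our Lemma~1 expresses that structure through the physical amplitudes, and its contour argument is of the type used in Ref.~\cite{BT}. To our knowledge, the resulting laws for band populations are new.

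Section~II defines the models, the pulse and the weights. Section~III states and proves the sum rules. Section~IV applies them to the double-Weyl lattice, and Sec.~V concludes.

\section{Model and system}

Consider noninteracting atoms with the periodic Bloch Hamiltonian $\mathcal H(\bm k)=\bm d(\bm k)\cdot\bm\sigma$, where
\begin{equation}\label{class}
\bm d(\bm k)=\bm d^{(0)}+\bm d^{(1)}\cos k_x+\bm d^{(2)}\sin k_x .
\end{equation}
The three coefficients are arbitrary smooth periodic functions of $(k_y,k_z)$. We set $\hbar$ and the lattice spacing to one. A term proportional to the identity would only add an overall phase. The model of Ref.~\cite{Mai}, in units of its hopping strength, is
\begin{equation}\label{model}
\bm d=(\cos k_x-\cos k_y+\delta,\ \sin k_x\sin k_y,\ \mu-\cos k_x-\cos k_y),\qquad \mu=m_z-\cos k_z .
\end{equation}
Here $m_z$ is a Zeeman term and $\delta$ breaks the fourfold symmetry.

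A uniform force along $x$ shifts $k_x$ to $k_x+K(t)$. We choose the pulse
\begin{equation}\label{pulse}
t=\tau\Bigl(w+\frac{w^3}{3}\Bigr),\qquad K=\pi+2\arctan w,\qquad F=\frac{\dd K}{\dd t}=\frac{2}{\tau(1+w^2)^2},
\end{equation}
with $-\infty<w<\infty$. It drives exactly one Bloch oscillation. For $\bm d(\bm k)\neq0$, let $P(\bm k,\tau)$ be the probability that an atom starting in the lower band at $\bm k$ ends in the upper band. The half-angle formulas turn the Schr\"odinger equation into
\begin{equation}\label{poly}
i\partial_w\psi=\tau\,\bm D(w)\cdot\bm\sigma\,\psi,\qquad
\bm D(w)=(1+w^2)\,\bm d(\bm k+K\hat{\bm x})=w^2\bm d(\bm k)-2w\,\partial_{k_x}\bm d(\bm k)+\bm d(\bm k+\pi\hat{\bm x}).
\end{equation}
The full lattice problem is therefore exactly quadratic in $w$.

Put $E=|\bm d(\bm k)|$, $\bm n=\bm d(\bm k)/E$ and $w_0=\bm n\cdot\partial_{k_x}\bm d(\bm k)/E$. Define a scalar $U$ and vectors $\bm V,\bm G\perp\bm n$ by
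\begin{equation}\label{UVG}
\bm V=E^{-2/3}\,\partial_w\bm D(w_0),\qquad U\bm n+\bm G=E^{-1/3}\bm D(w_0),
\end{equation}
and let
\begin{equation}
S=U+\tfrac12|\bm V|^2,\qquad R=U^2+|\bm G|^2,\qquad \Theta=\bm V\cdot\bm G .
\end{equation}
These depend only on $\bm k$. Lower-case letters include the pulse length:
\begin{equation}\label{scale}
\bm v=\tau^{1/3}\bm V,\qquad (u,\bm g,s)=\tau^{2/3}(U,\bm G,S),\qquad \theta=\tau\Theta,\qquad r=\tau^{4/3}R .
\end{equation}
In the variable $\zeta=(\tau E)^{1/3}(w-w_0)$, Eq.~(\ref{poly}) reads
\begin{equation}\label{normal}
i\partial_\zeta\psi=\bm h\cdot\bm\sigma\,\psi,\qquad \bm h=(\zeta^2+u)\bm n+\zeta\bm v+\bm g .
\end{equation}
Since $\bm h\cdot\bm h=\zeta^4+2s\zeta^2+2\theta\zeta+r$, its square root has the expansion
\begin{equation}\label{root}
|\bm h|=\zeta^2+s+\frac{\theta}{\zeta}+\frac{r-s^2}{2\zeta^2}+O(\zeta^{-3}).
\end{equation}
Let $\Lambda_0=\zeta^3/3+s\zeta+\theta\ln|\zeta|$, and let $|\pm\rangle$ be the band states at $\bm k$. The solution that behaves as $e^{i\Lambda_0}|-\rangle$ for $\zeta\to-\infty$ behaves as
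\begin{equation}\label{ab}
a\,e^{i\Lambda_0}|-\rangle+b\,e^{-i\Lambda_0}|+\rangle\qquad(\zeta\to+\infty).
\end{equation}
Thus $P=|b|^2=1-|a|^2$. The amplitude $a$ does not depend on the phases of $|\pm\rangle$, so it is a single-valued function of $(\bm k,\tau)$.

The weight in all our formulas is the two-form
\begin{equation}\label{Omega}
\Omega=\dd v_1\wedge\dd g_2-\dd v_2\wedge\dd g_1+\dd s\wedge\dd r ,
\end{equation}
where components refer to a local right-handed orthonormal frame $(\bm e_1,\bm e_2,\bm n)$. Rotating the frame by an angle $\phi$ changes $\Omega$ by $\pm\dd\phi\wedge\dd\theta$. We use $\Omega$ only on surfaces where $\theta$ is constant, and there it is independent of the frame.

Such surfaces are simplest when
\begin{equation}\label{sym}
\mathcal H(-k_x,k_y,k_z)=\mathcal H(k_x,k_y,k_z)^* .
\end{equation}
On the plane $k_x=\pi$, the linear coefficient of $\bm D$ then points along the spin $y$ axis, and the other two are perpendicular to it. Hence $w_0=0$ and $\Theta=0$ on the whole plane. The model (\ref{model}) satisfies Eq.~(\ref{sym}) for all $m_z$ and $\delta$. So does the charge-four model $\bm d=(\cos k_x+\cos k_y-2\cos k_z,\ \sin k_x\sin k_y\sin k_z,\ \sqrt3(\cos k_x-\cos k_y))$ \cite{Four}.

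\section{Topological properties of the transfer fraction}

The \emph{orbit} of $\bm k$ is the circle $\bm k+K\hat{\bm x}$, $0\le K\le2\pi$. Call a smooth oriented loop $\Gamma$ in the Brillouin zone \emph{gapped} if no orbit through it meets a node. Let $\gamma(\bm k)=\oint i\langle-|\partial_{k_x}|-\rangle\,\dd k_x$ be the Zak phase of an orbit, and let $Q(\Gamma)$ be the winding number of $e^{i\gamma}$ along $\Gamma$.

By Stokes' theorem, $2\pi Q(\Gamma)$ is the Berry flux through the torus swept out by the orbits. For a counterclockwise loop in the $(k_y,k_z)$ plane, $Q$ is the total charge of the nodes that project inside it. For a line of fixed $k_z$, traversed with increasing $k_y$, $Q=-C_{k_z}$. These signs follow the conventions of Ref.~\cite{Mai}.

Suppose that $\Theta=0$ on $\Gamma$. Parametrize the loop by $\ell$ and denote $\partial_\ell$ by a dot. On the half-cylinder $(0,\infty)\times\Gamma$, Eqs.~(\ref{scale}) and (\ref{Omega}) give $\Omega=(W_0+\tau W_1)\,\dd\tau\wedge\dd\ell$, with
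\begin{equation}\label{W}
W_0=\tfrac13\,\bm n\cdot\bigl(\bm V\times\dot{\bm G}-2\dot{\bm V}\times\bm G\bigr),\qquad
W_1=\tfrac23\bigl(S\dot R-2\dot SR\bigr).
\end{equation}
Terms from the rotation of the frame are proportional to $\Theta$ and drop out.

\medskip
\noindent\textbf{Theorem 1 (sum rule).} \emph{For any model (\ref{class}), let $\Gamma$ be a gapped loop on which $\Theta=0$. Then for every $0<p<1$,}
\begin{equation}\label{dist}
\iint_{P>p}(W_0+\tau W_1)\,\dd\tau\,\dd\ell=Q(\Gamma)\ln\frac1p .
\end{equation}
\emph{Moreover, with an absolutely convergent integral,}
\begin{equation}\label{sumrule}
\oint_\Gamma\dd\ell\int_0^\infty\dd\tau\,(W_0+\tau W_1)\,P=Q(\Gamma).
\end{equation}

\noindent\textbf{Theorem 2 (area law for one pulse).} \emph{For any model (\ref{class}), let $\Sigma$ be a compact oriented surface in the Brillouin zone that contains no node, has a gapped boundary, and has constant $\Theta$. Let $\tau_0$ be the maximum of the integral (\ref{tau0}) over $\partial\Sigma$. Then for every fixed $\tau>\tau_0$ and every $p$ with $(\tau_0/\tau)^2<p<1$,}
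\begin{equation}\label{area}
\int_{\Sigma\cap\{P>p\}}\Omega=Q(\partial\Sigma)\ln\frac1p .
\end{equation}

The orbits through the interior of $\Sigma$ may cross nodes of any charge. Under the symmetry (\ref{sym}), the conditions on $\Theta$ hold automatically in the plane $k_x=\pi$. Without symmetry, one takes $\Sigma$ in a level surface of $\Theta$, which is locally a graph over $(k_y,k_z)$ wherever $\partial_{k_x}\Theta\ne0$.

For comparison, the Landau--Zener formula for a linear cone, $P=\exp[-\pi(k_y^2+k_z^2)/F]$, gives the region $P>p$ the area $F\ln(1/p)$. Equation~(\ref{area}) says that a weighted form of this property survives on the lattice, where the formula itself fails.

The proof has three parts: a local identity, an evaluation of the winding of $a$, and a degree argument.

\subsection{A local identity}

\noindent\textbf{Lemma 1.} \emph{The amplitude $a$ is a smooth function of $(u,\bm v,\bm g)$. On any parameter surface with constant $\theta$, at every point where $P>0$,}
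\begin{equation}\label{local}
\dd a\wedge\dd\bar a=-2\pi i\,P\,\Omega .
\end{equation}

\noindent\emph{Proof.} Rotate the spin so that $(\bm e_1,\bm e_2,\bm n)$ are the standard axes. Write Eq.~(\ref{normal}) as $\psi'=M\psi$ with $M=-i\bm h\cdot\bm\sigma$, and allow complex $\zeta$. In this proof a prime means $\partial_\zeta$, the differential $\dd$ acts on the parameters at fixed $\zeta$, and $[\psi,\varphi]=\det(\psi,\varphi)$ for two spinors.

We use the standard existence theorem at an irregular singular point with distinct leading eigenvalues \cite{JMU,Books}. For our equation it says the following.
\begin{itemize}
\item There is a unique formal solution $(f_0,f_1)=\Xi(\zeta)e^{-i\Lambda\sigma_z}$, where $\Xi=1+O(\zeta^{-1})$ is a series in $\zeta^{-1}$ and $\Lambda=\zeta^3/3+s\zeta+\theta\ln\zeta$.
\item Put $f_{j+2}=-f_j$, and let $\mathcal L_j$ be the ray $\arg\zeta=(2j-1)\pi/6$ on the Riemann surface of the logarithm. There is a unique entire solution $\psi_j$ asymptotic to $f_j$ on $\mathcal L_j$, where it decays exponentially.
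\item The matrix $\Psi_j=(\psi_j,\psi_{j+1})$ is asymptotic to $(f_j,f_{j+1})$ throughout the closed sector between $\mathcal L_j$ and $\mathcal L_{j+1}$. These solutions are analytic in the parameters, and their expansions can be differentiated with respect to them.
\end{itemize}
It follows that $[\psi_j,\psi_{j+1}]=1$ and
\begin{equation}\label{rec}
\psi_{j+1}=c_j\psi_j-\psi_{j-1},\qquad c_j=[\psi_{j-1},\psi_{j+1}] .
\end{equation}
With the constant $\lambda=e^{\pi\theta}$, a full turn of the logarithm gives $\psi_6=-\lambda^2\psi_0$ and $\psi_7=-\lambda^{-2}\psi_1$.

At $\zeta\to+\infty$, the normalized upper and lower states are $\psi_0$ and $\psi_1$. At $\zeta\to-\infty$, they are $\lambda^{-1}\psi_4$ and $-\lambda\psi_3$. Evolution on the real axis is unitary with determinant one, so
\begin{equation}\label{scat}
-\lambda\psi_3=b\psi_0+a\psi_1,\qquad \lambda^{-1}\psi_4=\bar a\psi_0-\bar b\psi_1 .
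\end{equation}
In particular, $a$ and $b$ are real-analytic in the parameters.

Define $X_j=\dd\Psi_j\,\Psi_j^{-1}$ and $T_j=\operatorname{tr}(\dd M\wedge X_j)$. Because $\dd\theta=0$, we have $X_6=X_0$. For the same reason, every $T_j$ is asymptotic in its sector to one Laurent series $T$, free of logarithms. Let $T_{-1}$ be the coefficient of $\zeta^{-1}$ in $T$. We compute it in two ways.

\emph{First computation: the formal series.} Write $\Xi\sigma_z\Xi^{-1}=\bm\nu\cdot\bm\sigma$, and write the common expansion of the $X_j$ as $-i\bm\xi\cdot\bm\sigma$. The differential equation gives
\begin{equation}\label{nuxi}
\bm\nu'=2\bm h\times\bm\nu,\qquad \bm\xi'=\dd\bm h+2\bm h\times\bm\xi,\qquad(\bm\nu\cdot\bm\xi)'=\bm\nu\cdot\dd\bm h .
\end{equation}
Since $\bm\nu\cdot\bm\nu=1$ and $\bm\nu'=O(\zeta^{-2})$, the first equation implies
\begin{equation}
\bm\nu=\frac{\bm h}{|\bm h|}+O(\zeta^{-4})=\bm n+\frac{\bm v}{\zeta}+\frac{\bm g-\frac12|\bm v|^2\bm n}{\zeta^2}+\cdots .
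\end{equation}
From $\dd\Lambda=\zeta\,\dd s$ we get $\bm\xi=\zeta\bm\nu\,\dd s+O(\zeta^{-1})$, that is,
\begin{equation}
\bm\xi=(\zeta\bm n+\bm v)\,\dd s+\bm\xi_1\zeta^{-1}+\bm\xi_2\zeta^{-2}+\cdots .
\end{equation}
Let $\eta=\bm n\cdot\bm\xi_1$. The $\zeta^{-1}$ coefficient of $\bm\nu\cdot\bm\xi$ is $\eta+\frac12|\bm v|^2\dd s$. Also $\bm\nu\cdot\dd\bm h=\dd|\bm h|+O(\zeta^{-3})$. The third equation of (\ref{nuxi}) at order $\zeta^{-2}$, together with Eq.~(\ref{root}), therefore gives
\begin{equation}
\eta=u\,\dd s-\tfrac12\dd r .
\end{equation}
The part of the second equation perpendicular to $\bm n$ gives, at orders $\zeta$ and $1$,
\begin{align}
\bm\xi_1^\perp&=\bm g\,\dd s+\tfrac12\bm n\times\dd\bm v,\\
\bm\xi_2^\perp&=\bm v\,(\eta-u\,\dd s)+\tfrac12\bm n\times\dd\bm g=-\tfrac12\bm v\,\dd r+\tfrac12\bm n\times\dd\bm g .
\end{align}
Now $T=-2\,\dd\bm h\wedge\bm\xi$, where a wedge of vectors includes the sum over components. Hence
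\begin{align}
T_{-1}&=-2\,(\dd\bm v\wedge\bm\xi_2+\dd\bm g\wedge\bm\xi_1+\dd u\wedge\eta)\nonumber\\
&=2(\dd v_1\wedge\dd g_2-\dd v_2\wedge\dd g_1)+(\dd u+\bm v\cdot\dd\bm v)\wedge\dd r-2(u\,\dd u+\bm g\cdot\dd\bm g)\wedge\dd s=2\Omega .\label{first}
\end{align}

\emph{Second computation: the Stokes multipliers.} By Eq.~(\ref{rec}), $X_j-X_{j-1}$ is the map $\varphi\mapsto\dd c_j\,[\psi_j,\varphi]\,\psi_j$. Since $M$ is traceless,
\begin{equation}
T_j-T_{j-1}=[\psi_j,\dd M\,\psi_j]\wedge\dd c_j=[\psi_j,\dd\psi_j]'\wedge\dd c_j .
\end{equation}
Apply Cauchy's theorem to $T_0,\dots,T_5$ in their sectors, cut off at a large radius, and add the results. The arc integrals tend to $2\pi iT_{-1}$. Since $[\psi_j,\dd\psi_j]$ decays along $\mathcal L_j$,
\begin{equation}\label{cauchy}
2\pi iT_{-1}=\sum_{j=1}^6\int_{\mathcal L_j}(T_{j-1}-T_j)\,\dd\zeta=\sum_{j=1}^6[\psi_j,\dd\psi_j]_{\zeta=0}\wedge\dd c_j .
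\end{equation}
Write $\psi_j=\Psi_0\chi_j$, with $\chi_j$ independent of $\zeta$. Then $[\psi_j,\dd\psi_j]=[\chi_j,\dd\chi_j]+[\psi_j,X_0\psi_j]$. The second terms contribute $\operatorname{tr}\{X_0\wedge\sum_j(X_j-X_{j-1})\}=0$. The sum in Eq.~(\ref{cauchy}) is therefore $\sum_j\omega_j$, where $\omega_j=[\chi_j,\dd\chi_j]\wedge\dd c_j$.

The vectors $\chi_1=(0,1)$ and $\chi_6=(-\lambda^2,0)$ are constant, so $\omega_1=\omega_6=0$. For $b\ne0$, Eq.~(\ref{scat}) and $[\chi_j,\chi_{j+1}]=1$ determine the rest:
\begin{gather}
\chi_2=(-1,c_1),\qquad\chi_3=-\lambda^{-1}(b,a),\qquad\chi_4=\lambda(\bar a,-\bar b),\qquad\chi_5=\lambda^{-2}(\bar c_1,1),\\
c_1=\frac{\lambda-a}{b},\qquad c_2=\frac b\lambda,\qquad c_3=\frac{\lambda(1-\lambda\bar a)}{b},\qquad c_4=-\frac{1-\lambda a}{\lambda^3\bar b},\qquad c_5=-\lambda^3\bar b .
\end{gather}
Substitution gives $\omega_5=-\bar\omega_2$, $\omega_4=-\bar\omega_3$ and
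\begin{equation}
\omega_2=\frac{\dd a\wedge\dd b}{\lambda b},\qquad
\omega_3=-\omega_2-\dd a\wedge\dd\bar a+(\bar a\,\dd a-a\,\dd\bar a)\wedge\frac{\dd b}{b}.
\end{equation}
Using $\dd b/b+\dd\bar b/\bar b=\dd P/P$ and $\dd P=-\bar a\,\dd a-a\,\dd\bar a$, we obtain
\begin{equation}
2\pi iT_{-1}=-2\,\dd a\wedge\dd\bar a+(\bar a\,\dd a-a\,\dd\bar a)\wedge\frac{\dd P}{P}=-\frac{2}{P}\,\dd a\wedge\dd\bar a .
\end{equation}
Comparison with Eq.~(\ref{first}) proves the lemma. \hfill$\square$

\subsection{The winding number of the amplitude}

For a gapped orbit, let $|\pm,w\rangle$ be parallel-transported eigenvectors of $\bm D(w)\cdot\bm\sigma$. Put $\kappa=\langle+,w|\partial_w|-,w\rangle$ and $\rho=\kappa/(2|\bm D|)$. The eigenvectors are smooth in $K\in[0,2\pi]$, and $|\bm D|/(1+w^2)$ is smooth and positive there. Hence $\kappa=O(w^{-2})$ and $\partial_w^j\rho=O(w^{-4-j})$. Define the finite quantity
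\begin{equation}\label{tau0}
\tau_0(\bm k)=\int_{-\infty}^{\infty}\bigl(|\partial_w\rho|+|\rho\kappa|\bigr)\,\dd w .
\end{equation}

\noindent\textbf{Lemma 2.} \emph{On a gapped loop $\Gamma$, we have $P\le(\tau_0(\bm k)/\tau)^2$, and $P=O(\tau^{-4})$ uniformly as $\tau\to\infty$. For $\tau>\max_\Gamma\tau_0$, the winding number of $a$ along $\Gamma$ is $Q(\Gamma)$. As $\tau\to0$, $a\to1$ uniformly.}

\medskip
\noindent\emph{Proof.} Let $\Phi=\int_0^w|\bm D|$ and write $\psi=A\,e^{i\tau\Phi}|-,w\rangle+B\,e^{-i\tau\Phi}|+,w\rangle$, with $A(-\infty)=1$ and $B(-\infty)=0$. Then $\partial_wB=-\kappa e^{2i\tau\Phi}A$ and $\partial_wA=\bar\kappa e^{-2i\tau\Phi}B$. Integration by parts gives
\begin{equation}\label{parts}
B(w)=\frac{i}{\tau}\Bigl\{\rho A\,e^{2i\tau\Phi}-\int_{-\infty}^w\bigl[(\partial_w\rho)A\,e^{2i\tau\Phi}+\rho\bar\kappa B\bigr]\Bigr\}.
\end{equation}
Since $|A|,|B|\le1$, we have $|B(\infty)|\le\tau_0(\bm k)/\tau$ and $\sup|B|=O(\tau^{-1})$. The equation for $A$ then gives $A(\infty)=1+O(\tau^{-1})$. At $w=\infty$ the integral in Eq.~(\ref{parts}) is itself $O(\tau^{-1})$. For its second term this follows from the bound on $B$, and for its first from one more integration by parts. Thus $P=O(\tau^{-4})$. All these bounds are uniform on the compact loop.

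Parallel transport gives $|-,\infty\rangle=e^{i\gamma}|-,-\infty\rangle$. Comparing with Eq.~(\ref{ab}), we find
\begin{equation}
a=A(\infty)\,e^{i\gamma}e^{i\vartheta},\qquad\vartheta=\bigl(\tau\Phi-\Lambda_0\bigr)\Big|_{-\infty}^{\infty}.
\end{equation}
By Eq.~(\ref{root}), $\vartheta$ is a finite, continuous, single-valued real function on $\Gamma$, so it does not affect the winding. For large $\tau$ the winding of $a$ is therefore $Q(\Gamma)$. It cannot change while $\tau>\max_\Gamma\tau_0$, because $a\neq0$ there.

Finally, $(u,\bm v,\bm g)\to0$ as $\tau\to0$. In that limit Eq.~(\ref{normal}) is diagonal and $a=1$, so the last claim follows by continuity. \hfill$\square$

\subsection{Proof of the two theorems}

Take a compact oriented surface in $(\bm k,\tau)$ space with constant $\theta$ and with $P\le p$ on its boundary. Let $q$ be the total winding number of $a$ along the boundary. The image of the boundary avoids the disc $|z|^2<1-p$, so the map $a$ has degree $q$ over every point of this disc. The preimage of the disc is the set $P>p$. By Lemma~1, $\Omega$ is there the pullback of $\dd^2z/[\pi(1-|z|^2)]$. The change-of-variables formula with degree gives
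\begin{equation}\label{degree}
\int_{P>p}\Omega=q\int_{|z|^2<1-p}\frac{\dd^2z}{\pi(1-|z|^2)}=q\ln\frac1p .
\end{equation}

For Theorem~2, use $\Sigma$ at fixed $\tau$. Lemma~2 gives $P<p$ on $\partial\Sigma$ and $q=Q(\partial\Sigma)$.

For Theorem~1, use the cylinder $[\tau_1,\tau_2]\times\Gamma$. By Lemma~2, if $\tau_1$ is small and $\tau_2$ is large, then $P<p$ for all $\tau\le\tau_1$ and all $\tau\ge\tau_2$. The windings at the two ends are $0$ and $Q(\Gamma)$. This proves Eq.~(\ref{dist}).

The bound $P=O(\tau^{-4})$ makes $P\,|W_0+\tau W_1|$ integrable. We may therefore integrate Eq.~(\ref{dist}) over $0<p<1$ and exchange the order of integration. Since $\int_0^1\ln(1/p)\,\dd p=1$, the result is Eq.~(\ref{sumrule}). \hfill$\square$

\section{Experimental detection schemes}

The protocol is to fill the lower band, apply the pulse (\ref{pulse}), and record the upper-band population in the plane $k_x=\pi$ by band mapping. We now evaluate the weights for the model (\ref{model}). Put
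\begin{equation}
\alpha=1+\frac{\mu-\delta}{2},\qquad\beta=\frac{\mu+\delta}{2}-\cos k_y .
\end{equation}
On this plane Eq.~(\ref{poly}) becomes
\begin{equation}
\bm D(w)=(\alpha w^2+\alpha-2)\,(-1,0,1)+\beta(w^2+1)\,(1,0,1)+2w\sin k_y\,(0,1,0).
\end{equation}
Take $\bm e_1=(0,1,0)$ and $\bm e_2=\bm n\times\bm e_1$. Then $\bm V=V\bm e_1$ and $\bm G=G\bm e_2$, and
\begin{equation}\label{explicit}
V=\frac{2\sin k_y}{E^{2/3}},\qquad G=-\frac{4\beta}{E^{4/3}},\qquad S=\frac{N}{E^{4/3}},\qquad R=\frac{E_0^2}{E^{2/3}},
\end{equation}
where
\begin{equation}
E^2=2(\alpha^2+\beta^2),\qquad E_0^2=2\bigl[(\alpha-2)^2+\beta^2\bigr],\qquad N=E^2-4\alpha+2\sin^2k_y .
\end{equation}

\subsection{Detection of the monopole charges}

The linear Landau--Zener formula cannot be used along a quadratic direction. As applied in Ref.~\cite{Mai}, it predicts complete transfer on the orbit through a double-Weyl point. On that orbit, where $\delta=0$, $\mu=2$ and $k_y=0$, we have $\bm d=(1-\cos k_x)(-1,0,1)$. The eigenvectors never change, so the transfer is exactly \emph{zero} for any force. A similar effect suppresses tunneling at normal incidence in bilayer graphene \cite{Katsnelson}.

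The charge shows up in the surrounding pattern. At fixed $\tau$ the weight is
\begin{equation}
\Omega=\Bigl[\tau\,\frac{\partial(V,G)}{\partial(k_y,k_z)}+\tau^2\,\frac{\partial(S,R)}{\partial(k_y,k_z)}\Bigr]\dd k_y\wedge\dd k_z .
\end{equation}
For example, take $m_z=2$, $|\delta|<1$ and $\Sigma=\{k_x=\pi,\ 0\le k_z\le\pi\}$. Here $\alpha>0$, so $\Sigma$ contains no node. The boundary slices are gapped with $C_0=2$ and $C_\pi=0$, as recalled below. By Theorem~2, the region $P>p$ has weighted area $-2\ln(1/p)$. The other half of the plane gives $+2\ln(1/p)$.

These values stay fixed when $\delta$ splits each double-Weyl point into two single ones, including the regime in which the two tunneling events overlap. A region around an accidental touching of zero charge gives zero. One pulse length thus suffices to distinguish the two kinds of node.

\subsection{Detection of the Chern number}

The components $d_x$ and $d_y$ in Eq.~(\ref{model}) have common zeros only for $|\delta|\le2$, and there $d_z=\mu\pm(2-|\delta|)$. A slice of fixed $k_z$ is therefore gapped unless $|\mu|+|\delta|=2$. By continuity from $\delta=0$ \cite{Mai}, its Chern number is $2$ inside this square and $0$ outside.

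With $\ell=k_y$, the derivatives of $E^2$ and $E_0^2$ both equal $4\beta\sin k_y$, and $\dot N=2(\mu+\delta)\sin k_y$. Equations~(\ref{W}) and (\ref{explicit}) give
\begin{equation}\label{weights}
W_0=\frac{8\,(2\beta\cos k_y-\sin^2k_y)}{3E^2},\qquad
W_1=\frac{8\sin k_y}{3E^4}\Bigl[\beta N(E^2+E_0^2)-(\mu+\delta)E^2E_0^2\Bigr].
\end{equation}
Theorem~1 with these weights is Eq.~(\ref{main}). It holds on every gapped slice in all five phases of Ref.~\cite{Mai}. The spin-polarization scheme of that work requires $\delta=0$ and fixes $C_{k_z}$ modulo four. Equation~(\ref{main}) gives the integer for any $\delta$.

A parameter-free prediction arises for $\delta=0$ on the slice $\cos k_z=m_z$, which exists when $|m_z|\le1$. There $\alpha=1$, $\beta=-\cos k_y$ and $N=0$, so $W_0=-4/3$ and $W_1=0$. With $Q=-2$, Eq.~(\ref{dist}) and its integral against $mp^{m-1}\dd p$ give
\begin{equation}\label{flat}
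\operatorname{Area}\{(k_y,\tau):P>p\}=\frac32\ln\frac1p,\qquad
\int_{-\pi}^{\pi}\dd k_y\int_0^\infty\dd\tau\,P^m=\frac{3}{2m}\quad(m>0).
\end{equation}
By Lemma~1, every zero of $a$ on this half-cylinder is nondegenerate and has index $-1$. Transfer is therefore complete at exactly two points $(k_y,\tau)$.

The constant $3/2$ can be checked independently in the limit $p\to0$. On this slice $|\bm D|^2=2(1+\cos^2k_y)(1+w^4)$. The Dykhne estimate \cite{Dykhne} gives $P\sim e^{-\tau J}$ up to an oscillating prefactor, where
\begin{equation}
J=4\operatorname{Im}\int_0^{e^{i\pi/4}}|\bm D|\,\dd w=4\sqrt{1+\cos^2k_y}\int_0^1\sqrt{1-x^4}\,\dd x .
\end{equation}
The predicted coefficient of $\ln(1/p)$ is
\begin{equation}
\int_{-\pi}^\pi\frac{\dd k_y}{J}=\frac{\int_0^1(1-x^4)^{-1/2}\,\dd x}{\int_0^1(1-x^4)^{1/2}\,\dd x}=\frac32 ,
\end{equation}
in agreement with Eq.~(\ref{flat}).

An actual pulse has finite duration. Suppose it is restricted to $|w|\le w_*$, with atoms labeled by their momentum at the center of the pulse. On a gapped orbit, Eq.~(\ref{parts}) shows that the omitted tails change $\sqrt P$ by $O(\tau^{-1}w_*^{-4})$. The change is also $O(w_*^{-1})$ uniformly in $\tau$, since $\kappa=O(w^{-2})$. By Lemma~2, stopping the integral (\ref{main}) at $\tau_*$ leaves a remainder $O(\tau_*^{-2})$.

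\subsection{Detection without knowledge of the hopping amplitudes}

So far the weights have been computed from the Hamiltonian. In principle they can be recovered from the transfer fractions.

\medskip
\noindent\textbf{Theorem 3.} \emph{Let a model with finite-range hopping satisfy Eqs.~(\ref{class}) and (\ref{sym}). Let $\Gamma$ be a gapped real-analytic loop in the plane $k_x=\pi$. Then the values of $P$ on $(0,\infty)\times\Gamma$ determine $Q(\Gamma)$, including its sign.}

\medskip
\noindent\emph{Proof.} In the frame $\bm e_1=(0,1,0)$, $\bm e_2=\bm n\times\bm e_1$, we have $\bm h=(v\zeta,g,\zeta^2+u)$. If $\psi(\zeta)$ is a solution, so is $\sigma_x\psi(-\zeta)$. The scattering matrix $\mathcal S$ of Eq.~(\ref{scat}) therefore obeys $\mathcal S^{-1}=\sigma_x\mathcal S\sigma_x$, which makes $b$ real. Conjugation by $\sigma_z$ shows that $b$ is odd in $(v,g)$.

First-order perturbation theory gives the linear part of $b$ as $-\frac12vf'(u)-gf(u)$, where
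\begin{equation}
f(u)=\int_{-\infty}^\infty e^{2i(\zeta^3/3+u\zeta)}\dd\zeta=2^{2/3}\pi\operatorname{Ai}(2^{2/3}u).
\end{equation}
Since $b$ is analytic in $(u,v,g)$, it is analytic in $\epsilon=\tau^{1/3}$, and
\begin{equation}
-b=\tfrac12f'(0)V\epsilon+f(0)G\,\epsilon^2+b_3\,\epsilon^3+\bigl[f'(0)UG+c\,V^2G\bigr]\epsilon^4+O(\epsilon^5).
\end{equation}
Here $c$ is a constant independent of the model, and $b_3$ is not needed. Both $f(0)$ and $f'(0)$ are nonzero.

At each point of $\Gamma$, the function $P=b^2$ fixes this series up to an overall sign. It therefore fixes $\pm(V,G)$, and also $U$ wherever $G\ne0$. The weights (\ref{W}) are unchanged under $(V,G)\to-(V,G)$, so they are determined on the set $G\neq0$.

If $G$ is not identically zero, its zeros on $\Gamma$ are isolated. The weights then extend by continuity, and Eq.~(\ref{sumrule}) gives $Q$. If $G\equiv0$, which the data reveal, $\bm d$ stays in a plane through the origin on each orbit. Then $e^{i\gamma}=\pm1$ and $Q=0$. \hfill$\square$

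\medskip
This is a uniqueness statement. We have not studied the sensitivity of such a calibration to noise.

\section{Conclusions}

Band populations after a shaped Bloch oscillation obey exact quantization laws. The Chern number is a linear functional of the transfer fraction, and the weighted distribution of that fraction is fixed by the monopole charge. For the double-Weyl lattice of Ref.~\cite{Mai}, the Bloch--Zener probe therefore gives the signed charges and the Chern numbers throughout the phase diagram, with no measurement of a phase or a spin direction.

The proofs assume two bands, no interactions, adjacent-plane hopping along the force, and the pulse (\ref{pulse}). They do not give a closed formula for $P$ at an individual momentum. In contrast to circular dichroism, the weights depend on the model, but the identities need no weak-drive limit. The unweighted law (\ref{flat}) offers the most direct experimental test.

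\end{document}
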